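\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Faces}{\operatorname{Faces}}
\newcommand{\Max}{\operatorname{MaxPolytopes}}
\newcommand{\Cells}{\operatorname{Cells}}
\newcommand{\PHT}{\operatorname{PHT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Iteration stable tessellations and Poisson hyperplanes:\\ Two labellings of one tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Th\"ale showed that an iteration stable (STIT) tessellation has the same cell intensity measure as a Poisson hyperplane tessellation, and that its typical maximal polytopes are mixtures of typical Poisson faces. We give an elementary proof. Both models are read off a binary tree labelled with random hyperplanes, drawn once per vertex for the first model and once per level for the second. The identities then follow from linearity of expectation and exchangeability.
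\end{abstract}

\section{Introduction}

The mean of a sum does not depend on how its terms are coupled. Two random structures may therefore look very different and still agree in every first-order characteristic, because they are assembled from identically distributed parts. We show that this accounts for the connection between two basic models of stochastic geometry.

In a Poisson hyperplane tessellation, a new hyperplane divides all the cells it meets. In a STIT tessellation, introduced by Nagel and Weiss \cite{NW03,NW05}, each cell is divided by a hyperplane of its own, and the cut stops at the boundary of that cell. These cuts and their faces are called maximal polytopes. Nagel and Weiss found that the two models have the same typical cell. Schreiber and Th\"ale \cite{ST} went much further. They proved that the cell intensity measures agree in every window, without any stationarity, and they expressed the intensity measures and typical distributions of the maximal polytopes as mixtures of those of Poisson faces.

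The proof in \cite{ST} passes through the generator of the splitting process, a localized martingale, uniqueness for a differential equation in a space of measures, and the Slivnyak--Mecke formula. Its authors note that they have no intuitive explanation of the identities. Hug and Th\"ale \cite{HT19} carried the Markov process approach over to the sphere, and the resulting comparison is used in \cite{HT26}. Nagel, Nguyen, Th\"ale and Wei\ss\ \cite{NNTW} obtained finer results on maximal polytopes from a Mecke-type formula, whose proof rests on the global construction of the process.

Our aim is to prove the three theorems of \cite{ST}, including their versions with birth times, with none of these tools. After fixing the model in Section \ref{sec:model}, we obtain both tessellations in Section \ref{sec:tree} from one labelled binary tree. A path from the root visits each level only once, so it cannot detect whether the vertices of a level share their label. This gives the identity for cells in Section \ref{sec:intensity}. The identity for maximal polytopes needs one more observation: a facet of an arrangement of $n$ exchangeable hyperplanes lies in the last one with probability $1/n$. In Section \ref{sec:typical} we normalize to obtain the typical distributions. One hypothesis of \cite{ST} has to be amended. In codimension at least two, the constant in its Theorem 2 presupposes general position, which does not follow from the absence of atoms (Remark \ref{rem:example}). We prove a formula valid for every non-atomic hyperplane measure, which reduces to that of \cite{ST} in general position, in particular in the stationary case.

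Several ingredients are known. The tree with rejected hyperplanes is essentially the original construction in \cite{NW05}; see also \cite{MN14}. Keeping empty cells is a device of Mecke \cite{Mecke}; see also \cite{Biehler}. Reducing a mean to a single line of descent is the many-to-one principle for branching processes \cite{HR}. The closest geometric precedent is the fact that the cell containing the origin evolves in the same way in both models; see \cite{MN17}. The final count of incidences and the normalization follow \cite{ST}. What we have not found in the literature is the comparison of the two labellings and its combination with exchangeability. We were not able to consult the monograph \cite{NTW}.

\section{The cell-splitting construction}\label{sec:model}

Let $d\ge2$, let $W\subset\R^d$ be compact and convex with interior $W^\circ\neq\varnothing$, and let $\Lambda$ be a locally finite measure on the space of hyperplanes. For a convex set $c$, write $[c]$ for the set of hyperplanes meeting its interior. (A hyperplane that merely touches $c$ does not divide it and can be ignored.) Put $\lambda:=\Lambda([W])<\infty$. We assume $\lambda>0$, since otherwise nothing is ever divided.

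The process $(Y(t\Lambda,W))_{t\ge0}$ starts from the single cell $W$. A cell $c$ waits for an exponential time of rate $\Lambda([c])$, which is infinite if this rate is zero. It is then divided by an independent hyperplane $H$ with law $\Lambda(\cdot\cap[c])/\Lambda([c])$, and the two pieces continue independently under the same rule. The cut $p=c\cap H$ is a \emph{$(d-1)$-dimensional maximal polytope}, and the time $\beta(p)$ of the division is its \emph{birth time}. The cuts born by time $t$ form the set $\Max_{d-1}(Y(t\Lambda,W))$. Their $k$-faces are the \emph{$k$-dimensional maximal polytopes}, and each inherits the birth time of its cut. We write $\PHT(t\Lambda,W)$ for the tessellation of $W$ by a Poisson hyperplane process with intensity measure $t\Lambda$.

Throughout, $\Faces_k$ denotes the $k$-dimensional faces that meet $W^\circ$; faces lying in $\partial W$ are produced by the window and are not counted. Thus, for a polyhedron $P$, the elements of $\Faces_k(W\cap P)$ are the sets $W\cap F$, where $F$ is a $k$-face of $P$ meeting $W^\circ$.

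For $0\le k\le d-1$, the measures to be compared are
\begin{gather*}
\M^{Y(t\Lambda,W)}:=\E\sum_{c\in\Cells(Y(t\Lambda,W))}\delta_c,\qquad
\M^{\PHT(t\Lambda,W)}:=\E\sum_{c\in\Cells(\PHT(t\Lambda,W))}\delta_c,\\
\hat\F_k^{Y(t\Lambda,W)}:=\E\sum_{p\in\Max_{d-1}(Y(t\Lambda,W))}\ \sum_{f\in\Faces_k(p)}\delta_{(f,\beta(p))},\\
\F_k^{\PHT(t\Lambda,W)}:=\E\sum_{f\in\Faces_k(\PHT(t\Lambda,W))}\delta_f .
\end{gather*}
Forgetting the birth times in $\hat\F_k^{Y(t\Lambda,W)}$ gives $\F_k^{Y(t\Lambda,W)}$. Sets carry the Borel structure of the Hausdorff metric. All test functions are measurable and non-negative, so sums, integrals and expectations may be interchanged freely.

\section{Associated labelled trees}\label{sec:tree}

Consider the binary tree whose vertices are the finite words $v$ in the letters $+$ and $-$. The root $o$ is the empty word, and the level $|v|$ of a vertex is its length. Suppose that each vertex carries a label $(\tau_v,H_v)$, consisting of a positive number and a hyperplane. Let $H_v^+$ and $H_v^-$ be the \emph{open} half-spaces bounded by $H_v$, named by some fixed measurable rule. Starting from $c_o:=W^\circ$ and $a_o:=0$, define
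\begin{equation}\label{eq:rec}
b_v:=a_v+\tau_v,\qquad a_{v\pm}:=b_v,\qquad c_{v\pm}:=c_v\cap H_v^\pm .
\end{equation}
The sets $c_v$ may be empty. Call $v$ \emph{alive} during $[a_v,b_v)$. The \emph{cells} at time $t$ are the closures of the non-empty $c_v$ with $v$ alive at time $t$. If $c_v\cap H_v$ is non-empty, its closure is the \emph{cut at $v$}, born at time $b_v$.

Let $\rho$ be the product of the exponential law of rate $\lambda$ and the probability measure $\Lambda(\cdot\cap[W])/\lambda$. We label the tree in two ways.
\begin{itemize}
\item[(V)] \emph{By vertices:} the labels $(\tau_v,H_v)$ are independent with law $\rho$.
\item[(L)] \emph{By levels:} $(\tau_1,H_1),(\tau_2,H_2),\dots$ are independent with law $\rho$, and every vertex of level $n-1$ carries the label $(\tau_n,H_n)$.
\end{itemize}
Under (L), put $S_n:=\tau_1+\dots+\tau_n$ and $N_t:=\#\{n\ge1:S_n\le t\}$, and let $A_n$ be the tessellation of $W$ by $H_1,\dots,H_n$.

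\begin{proposition}\label{prop:models}
Under {\rm(V)}, the cells and cuts are those of the process $(Y(t\Lambda,W))_{t\ge0}$. Under {\rm(L)}, the cells at time $t$ are those of $A_{N_t}$, which is a copy of $\PHT(t\Lambda,W)$.
\end{proposition}

\begin{proof}
Assume (V), and let $c=c_v$ be non-empty. If $H_v$ misses $c$, then by convexity one child of $v$ inherits $c$, while the other child and all its descendants receive the empty set. So $c$ moves down a path, meeting a fresh label at each step, until a hyperplane hits it. These trials form a Poisson process of rate $\lambda$ with independent marks. By thinning, the first hit occurs after an exponential time of rate $\Lambda([c])$, and its hyperplane is independent of that time and has law $\Lambda(\cdot\cap[c])/\Lambda([c])$. The two pieces then enter disjoint subtrees whose labels have not been used. This is the rule of Section \ref{sec:model}.

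Under (L), the vertices alive at time $t$ are all the words of length $N_t$. Their sets $c_v$ are all the intersections $W^\circ\cap H_1^\pm\cap\dots\cap H_{N_t}^\pm$, and the non-empty ones are the interiors of the cells of $A_{N_t}$. Since $N_t$ is Poisson with mean $\lambda t$ and independent of the hyperplanes, $H_1,\dots,H_{N_t}$ form a Poisson process on $[W]$ with intensity measure $t\Lambda$.
\end{proof}

\begin{proposition}\label{prop:path}
For every test function $g$, the mean
\[
\E\sum_v g(c_v,H_v,a_v,b_v)
\]
is the same under {\rm(V)} and under {\rm(L)}.
\end{proposition}

\begin{proof}
Fix $v$. By \eqref{eq:rec}, the tuple $(c_v,H_v,a_v,b_v)$ is a fixed function of the labels on the path from $o$ to $v$. The vertices of this path lie on different levels, so under either labelling their labels are independent with law $\rho$. The two sums therefore have the same mean term by term.
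\end{proof}

For example, the mean number of vertices with $a_v\le t$ is $\E(2^{N_t+1}-1)<\infty$ under both labellings, so the splitting process does not explode.

\section{Comparison of intensity measures}\label{sec:intensity}

The identity for cells is now immediate, even if $\Lambda$ has atoms.

\begin{theorem}\label{thm:cells}
For all $t\ge0$ we have $\M^{Y(t\Lambda,W)}=\M^{\PHT(t\Lambda,W)}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:path} to $g(c,H,a,b)=\phi(\overline c)\,\one[c\neq\varnothing,\ a\le t<b]$ for a test function $\phi$, and identify the two sides by Proposition \ref{prop:models}.
\end{proof}

We turn to the maximal polytopes. The condition that ensures general position is
\begin{equation}\tag{R$_k$}
\Lambda(\{H:H\supset E\})=0\quad\text{for every $k$-flat $E$ that meets $W^\circ$.}
\end{equation}
For $k=d-1$ it just says that $\Lambda$ has no atoms in $[W]$. It holds for all $k$ if the hyperplanes through any given point form a null set, as they do when $\Lambda$ is translation invariant.

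\begin{theorem}\label{thm:faces}
Let $\Lambda$ be non-atomic and let $0\le k\le d-1$.
\begin{itemize}
\item[\rm(a)] If $\nu(f)$ denotes the number of facets of $\PHT(s\Lambda,W)$ that contain $f$, then
\[
\hat\F_k^{Y(t\Lambda,W)}=\int_0^t\frac1s\ \E\sum_{f\in\Faces_k(\PHT(s\Lambda,W))}\nu(f)\,\delta_{(f,s)}\dd s .
\]
\item[\rm(b)] Under {\rm(R$_k$)}, almost surely each $k$-dimensional maximal polytope is a face of only one cut, and
\begin{equation}\label{eq:faces}
\hat\F_k^{Y(t\Lambda,W)}=(d-k)2^{d-k-1}\int_0^t\frac1s\,\bigl[\F_k^{\PHT(s\Lambda,W)}\otimes\delta_s\bigr]\dd s .
\end{equation}
In particular, $\F_k^{Y(t\Lambda,W)}=(d-k)2^{d-k-1}\int_0^t s^{-1}\,\F_k^{\PHT(s\Lambda,W)}\dd s$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) First let $k=d-1$. Apply Proposition \ref{prop:path} to
\[
g(c,H,a,b)=\phi(\overline{c\cap H},b)\,\one[c\cap H\ne\varnothing,\ b\le t].
\]
It shows that $\hat\F_{d-1}^{Y(t\Lambda,W)}$ can be computed from the cuts under (L). There, the hyperplanes are almost surely distinct. The cuts at level $n-1$ are the facets of $A_n$ that lie in $H_n$, and all of them are born at time $S_n$. Each facet of $A_n$ lies in exactly one of the exchangeable hyperplanes $H_1,\dots,H_n$. Hence the cuts at level $n-1$ have intensity measure $\Phi_n/n$, where $\Phi_n:=\E\sum_{p\in\Faces_{d-1}(A_n)}\delta_p$. The time $S_n$ is independent of the hyperplanes and has density
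\[
\frac{\lambda^ns^{n-1}}{(n-1)!}\,e^{-\lambda s}=\frac ns\,\Prob(N_s=n).
\]
The factors $n$ cancel, and we get
\begin{equation}\label{eq:facets}
\hat\F_{d-1}^{Y(t\Lambda,W)}
=\sum_{n\ge1}\int_0^t\frac ns\,\Prob(N_s=n)\Bigl[\frac{\Phi_n}{n}\otimes\delta_s\Bigr]\dd s
=\int_0^t\frac1s\,\bigl[\F_{d-1}^{\PHT(s\Lambda,W)}\otimes\delta_s\bigr]\dd s .
\end{equation}
For general $k$, integrate $\phi(p,s)=\sum_{f\in\Faces_k(p)}\psi(f,s)$ against \eqref{eq:facets}. A hyperplane arrangement is face-to-face, so on the right each of its $k$-faces $f$ appears once for every facet containing it. This proves (a).

(b) Consider the independent hyperplanes of either labelling. A $k$-flat that is an intersection of some of them is already the intersection of $d-k$ of them. Condition on these $d-k$. If their intersection is a $k$-flat meeting $W^\circ$, then by (R$_k$) any other hyperplane contains it with probability zero. There are only countably many choices, so almost surely
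\begin{equation}\label{eq:gp}
\text{each such $k$-flat meeting $W^\circ$ lies in exactly $d-k$ of the hyperplanes.}
\end{equation}

Under (L), apply \eqref{eq:gp} to the affine hull of a $k$-face $f$ of $A_n$. Near a relative interior point of $f$, the arrangement consists of $d-k$ hyperplanes with linearly independent normals. Each of them is divided by the others into $2^{d-k-1}$ parts. Thus $\nu(f)=(d-k)2^{d-k-1}$, and \eqref{eq:faces} follows from (a).

Under (V), let $f$ be a $k$-face of the cut at $v$. Its affine hull is the intersection of $H_v$ with hyperplanes carried by ancestors of $v$, which takes at least $d-k$ hyperplanes in all. By \eqref{eq:gp}, no other hyperplane in the tree contains $f$. So $v$ is the deepest vertex whose hyperplane contains $f$, and $f$ determines $v$.
\end{proof}

\begin{remark}\label{rem:example}
In \cite[Theorem 2]{ST}, the last formula of (b) is stated for all non-atomic $\Lambda$. For $k\le d-2$ some further assumption is needed. Let $W$ be the unit disc, let $k=0$, and let $\Lambda$ be the uniform probability measure on the lines through the origin. The right-hand side of that formula gives the vertex at the origin the mass
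\[
4\int_0^t\Prob(N_s\ge2)\,\frac{\mathrm ds}{s}\sim4\log t\qquad(t\to\infty).
\]
By (a), the left-hand side gives it the mass
\[
\int_0^t\E\bigl(2N_s\one[N_s\ge2]\bigr)\,\frac{\mathrm ds}{s}=2(t-1+e^{-t}).
\]
Counting without multiplicity does not help, since the mass is then at most $1$.
\end{remark}

\section{Distributions of typical maximal polytopes}\label{sec:typical}

Now let $\Lambda\ne0$ be translation invariant, and suppose that the normals of the hyperplanes in its support span $\R^d$. Then (R$_k$) holds for all $k$ and $W$. To speak of typical objects, we recall two standard facts about the models in the whole space.
\begin{itemize}
\item[(i)] There is a stationary process $(Y(t\Lambda))_{t>0}$ of tessellations of $\R^d$ into polytopes, the STIT process, whose restriction to any polytopal window $W$ is distributed as $(Y(t\Lambda,W))_{t>0}$. The traces of its $(d-1)$-dimensional maximal polytopes are the cuts in $W$, with the same birth times. See \cite{NW05} and \cite[Section 2]{NNTW}.
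\item[(ii)] For $0\le k\le d$, the $k$-faces of the Poisson hyperplane tessellation $\PHT(\Lambda)$ of $\R^d$ form a stationary process of polytopes with intensity $\gamma_k\in(0,\infty)$. See \cite[Section 10.3]{SW}.
\end{itemize}
Since $\PHT(s\Lambda)$ has the law of $s^{-1}\PHT(\Lambda)$, its $k$-faces have intensity $\gamma_ks^d$.

Fix a measurable translation-covariant centre $m(f)$, such as the Steiner point. The intensity $\lambda_k$ of the $k$-dimensional maximal polytopes of $Y(t\Lambda)$, and the law $\hat\Q_k$ of the typical one together with its birth time, are defined by
\begin{equation}\label{eq:typical}
\lambda_k\hat\Q_k(B)=\int\one\bigl[m(f)\in[0,1]^d\bigr]\,\one\bigl[(f-m(f),s)\in B\bigr]\ \hat\F_k^{Y(t\Lambda)}(\mathrm d(f,s)).
\end{equation}
Here $\hat\F_k^{Y(t\Lambda)}$ is the intensity measure in the whole space. Let $\Q_k$ be the first marginal of $\hat\Q_k$. Typical cells, and the law $\Q_k^{\PHT(s\Lambda)}$ of the typical Poisson $k$-face, are defined in the same way. Intensities do not depend on the choice of $m$, and the definition agrees with the one by averages over growing windows used in \cite{ST}; see \cite[Theorems 4.2.1 and 4.1.3]{SW}.

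\begin{theorem}\label{thm:typical}
For $t>0$ and $0\le k\le d-1$ we have $\lambda_k=\frac{d-k}{d}\,2^{d-k-1}\gamma_kt^d$ and
\[
\hat\Q_k=\int_0^t\frac{d\,s^{d-1}}{t^d}\,\bigl[\Q_k^{\PHT(s\Lambda)}\otimes\delta_s\bigr]\dd s,
\qquad
\Q_k=\int_0^t\frac{d\,s^{d-1}}{t^d}\,\Q_k^{\PHT(s\Lambda)}\dd s .
\]
Moreover, $Y(t\Lambda)$ and $\PHT(t\Lambda)$ have the same cell intensity and the same typical cell distribution.
\end{theorem}

\begin{proof}
A polytope contained in $W^\circ$ is a cell, a face or a face of a cut in the whole space if and only if it is one in the restriction to $W$. Restrict Theorem \ref{thm:cells} and \eqref{eq:faces} to such polytopes, and let $W$ run through cubes increasing to $\R^d$. By monotone convergence, both identities hold in the whole space. The first gives the claim about cells. Inserting the second into \eqref{eq:typical} yields
\[
\lambda_k\hat\Q_k=(d-k)2^{d-k-1}\int_0^t\frac1s\,\gamma_ks^d\,\bigl[\Q_k^{\PHT(s\Lambda)}\otimes\delta_s\bigr]\dd s .
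\]
Taking total masses gives $\lambda_k$, and dividing by $\lambda_k$ gives $\hat\Q_k$.
\end{proof}

Distributions and mean values can now be transferred from one model to the other, as in \cite[Section 6]{ST}.

\begin{corollary}
Let $I_k$ be the typical $k$-dimensional maximal polytope of $Y(t\Lambda)$, let $Z_k$ be the typical $k$-face of $\PHT(t\Lambda)$, and let $U$ be uniform on $(0,1)$ and independent of $Z_k$. Up to translation, $I_k$ is distributed as $U^{-1/d}Z_k$. In particular, the intrinsic volumes satisfy
\[
\E V_j(I_k)=\frac d{d-j}\,\E V_j(Z_k),\qquad 0\le j\le k\le d-1 .
\]
\end{corollary}

\begin{proof}
The variable $tU^{1/d}$ has density $d\,s^{d-1}/t^d$ on $(0,t)$, and the typical $k$-face of $\PHT(s\Lambda)$ is distributed as $(t/s)Z_k$ up to translation. Finally, $V_j$ is translation invariant and homogeneous of degree $j$, and $\E U^{-j/d}=d/(d-j)$.
\end{proof}

\end{document}
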